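\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Periods and the GW/NL correspondence]
{Periods, obstructions, and the
Gromov-Witten/Noether-Lefschetz correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik and Pandharipande expressed the fiber class Gromov-Witten
invariants of a $K3$-fibered 3-fold through Noether-Lefschetz numbers
and reduced $K3$ invariants. We give a short proof. By Cartan's homotopy
formula, the period of the holomorphic 2-form over a curve class equals
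the semiregularity map applied to the obstruction class. The
correspondence then follows by intersecting two divisors in either
order. The family is never perturbed, and transverse, tangential, and
excess intersections are covered by one calculation. The result is an
equality of cycle classes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{$K3$ fibrations}
Let $X$ be a compact complex 3-fold with a line bundle $L$ and a
holomorphic submersion
$$\pi:X\to C$$
onto a nonsingular projective curve. Suppose every fiber $X_\xi$ is a
$K3$ surface on which $L$ is a quasi-polarization: primitive, nef, and
of square $l>0$. We do not assume $X$ is projective.

A class $\gamma\in H_2(X,\Z)$ is {\em vertical} if $\pi_*\gamma=0$. Its
{\em degree} is $\int_\gamma L$. A nonzero class
$\beta\in H_2(X_\xi,\Z)$ has {\em type}
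$$\tau=(m,h,\gamma)$$
if it has divisibility $m$, square $2h-2$, and image $\gamma$ in
$H_2(X,\Z)$. Only pairs $(m,h)$ with $m^2\mid h-1$ occur, and all sums
below are restricted to these.

\subsection{The correspondence}
Three collections of numbers are attached to $\pi$:
\begin{enumerate}
\item[(i)] the Noether-Lefschetz numbers $NL^\pi_{m,h,\gamma}$, which
count algebraic classes of a given type on the fibers,
\item[(ii)] the BPS forms $n^X_{g,\gamma}$ of the Gromov-Witten
invariants of $X$,
\item[(iii)] the BPS forms $r_{g,m,h}$ of the reduced invariants of a
$K3$ surface.
\end{enumerate}
The definitions are recalled in Sections \ref{nl} and \ref{gw}. A
subscript $d$ in place of $\gamma$ indicates the sum over vertical
classes of degree $d$. Our goal is a new proof of the main theorem of
\cite{MP}.

\begin{Theorem}[Maulik-Pandharipande]\label{main}
For every vertical class $\gamma$ of positive degree and every $d>0$,
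$$n^X_{g,\gamma}=\sum_{m,h} r_{g,m,h}\cdot NL^\pi_{m,h,\gamma}\,,
\qquad
n^X_{g,d}=\sum_{m,h} r_{g,m,h}\cdot NL^\pi_{m,h,d}\,.$$
\end{Theorem}

In \cite[Section 3.1]{MP}, the first formula is written for all
$\gamma\neq0$. A positivity convention is implicit there, since the
right side is even in $\gamma$ and the left side vanishes in negative
degree. We prove a form which needs no convention and includes degree 0:
for every non-torsion $\gamma$, the right side equals
$n^X_{g,\gamma}+n^X_{g,-\gamma}$. Torsion classes are treated in Section
\ref{tors}.

\subsection{Cycles}
Let $\eta$ be a holomorphic 2-form on the fibers. The number
$NL^\pi_\tau$ is the degree of the 0-cycle cut out by the period
$$s=\int_\beta\eta$$
on the space of pairs $(\xi,\beta)$ of type $\tau$. Let
$\Mbar_g(X,\tau)$ be the moduli space of stable maps to the fibers in
classes of type $\tau$. Theorem \ref{main} is the numerical consequence
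of the following identity.

\begin{Theorem}\label{cycle}
If $\sum_i a_i[(\xi_i,\beta_i)]$ represents the Noether-Lefschetz cycle
of type $\tau$, then
$$[\Mbar_g(X,\tau)]^{vir}=\sum_i a_i\,(-1)^g\lambda_g\cap
[\Mbar_g(X_{\xi_i},\beta_i)]^{red}$$
in the rational Chow group $A_0(\Mbar_g(X,\tau))$.
\end{Theorem}

The proof has two steps. The reduced class is defined by the kernel of a
linear function $\theta$ on the obstruction space. We first show
$$\theta(\text{obstruction})=s.$$
Consequently, on the deformation to the normal cone with parameter $t$,
the quotient $s/t$ is regular and restricts to $\theta$ at $t=0$. We
then intersect the divisors $t=0$ and $s/t=0$. One order yields the
virtual class of the family. The other yields the reduced classes of the
fibers, weighted by the zeros of $s$.

\subsection{Earlier work}
The proof in \cite{MP} has two branches. Classes which stay algebraic
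along $C$ are handled by the reduced virtual class of a family, which
rests on Ran's semiregularity theorem \cite{Ran}. For the other classes,
the family is locally perturbed to make the intersection transverse, and
deformation invariance of the local contributions is invoked. The moduli
spaces of maps to the fiber and to the perturbed 3-fold are then
identified, and their obstruction theories are compared using the
differential of the period map. The later accounts known to us
\cite{Ded,KMPS,Ob,PT} quote this proof or carry it over to wider
settings.

Here, both branches are replaced by Section \ref{pf2}. We need no
perturbation, no Kodaira-Spencer calculation, and no reduced class in
families. The semiregularity theorem is not assumed: the case required
to define the reduced class falls out of the proof. The Hilbert scheme
argument for finiteness in \cite{MP} is replaced by a norm estimate.

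The ingredients have well-known sources. That semiregularity sends the
obstruction of a cycle to the Hodge theoretic obstruction of its class
is Bloch's principle \cite{Bl}, extended in \cite{BuF,Pr,Ran}. Lemma
\ref{key} is a version for nodal curves. We prove it with the homotopy
between local lifts familiar from crystalline cohomology, as in
\cite{DI}. The use of $\theta$ as a function on the cone follows Kiem
and Li \cite{KL}. Reduced theories are related to Noether-Lefschetz loci
by Bryan and Leung \cite{BL} and by Kool and Thomas \cite{KT}, and to
the derived Picard stack by Sch\"urg, To\"en, and Vezzosi \cite{STV}.
Exchanging two divisors on a deformation space is the mechanism behind
the functoriality of virtual classes \cite{KKP,Kr1,Man}. The norm
estimate is standard for Hodge loci, compare \cite{CDK}. Our
contribution is to combine these into a direct proof of the
correspondence.

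\subsection{Outline}
Sections \ref{nl} and \ref{gw} contain the definitions and the general
facts we quote. Theorem \ref{cycle} is proven in Section \ref{pf2}, and
Theorem \ref{main} is deduced in Section \ref{pf1}.

\section{Noether-Lefschetz numbers}\label{nl}

\subsection{The period section}
Let $\mathcal{V}\to C$ be the covering space with fibers
$H_2(X_\xi,\Z)=H^2(X_\xi,\Z)$. The classes of type $\tau$ form an open
and closed subset
$$C_\tau\subset\mathcal{V},$$
a Riemann surface which may be neither connected nor compact. Let
$K=\pi_*\Omega^2_\pi$. We omit pull-backs of bundles from the notation.
The period
$$s(\xi,\beta):\ \eta\mapsto\int_\beta\eta$$
is a holomorphic section of $K^*$ on $C_\tau$. Its zero locus $Z_\tau$
consists of the pairs with $\beta\in\mathrm{Pic}(X_\xi)$.

\begin{Lemma}\label{fin}
Fix $h$ and $d$. The union of the loci $Z_{(m,h,\gamma)}$ over all $m$
and all $\gamma$ of degree $d$ is compact. It is empty if $2h-2>d^2/l$.
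\end{Lemma}

\begin{proof}
The classes $\mathrm{Re}\,\eta$, $\mathrm{Im}\,\eta$, and $L$ span a
positive 3-plane $P_\xi\subset H^2(X_\xi,\R)$ with negative definite
orthogonal complement. Reversing the sign on the complement defines a
continuous Euclidean metric on the bundle $\mathcal{V}\otimes\R$. An
algebraic class $\beta$ of degree $d$ projects to
$\frac dl L\in P_\xi$. Hence
$$2h-2\leq d^2/l\qquad\text{and}\qquad |\beta|^2=2d^2/l-(2h-2).$$
The union is therefore a closed subset of a sphere bundle over $C$.
\end{proof}

\subsection{The Noether-Lefschetz cycle}
By Lemma \ref{fin}, $Z_\tau$ consists of finitely many isolated points
$z$ and finitely many compact components $Z$ of $C_\tau$. The
{\em Noether-Lefschetz cycle} is the first Chern class of $K^*$
localized by $s$,
\begin{equation}\label{nlc}
\sum_z\mathrm{ord}_z(s)\,[z]+\sum_Z c_1(K^*)\cap[Z]\ \in A_0(Z_\tau),
\end{equation}
and $NL^\pi_\tau$ is its degree.

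This is the definition of \cite[Sections 1.5 and 1.6]{MP}. There, $C$ is
intersected with the divisor in the relative period domain whose
branches are the hyperplane sections $\beta^\perp$ of type $\tau$. The
branch $\beta^\perp$ is cut out by the section
$\langle\beta,\cdot\rangle$ of $\oh(1)$, which pulls back to the section
$s$ of $K^*$.

\section{Gromov-Witten theory}\label{gw}

\subsection{Intersection theory}
We use Kresch's Chow groups of finite type Artin stacks, with rational
coefficients, and two groups of standard facts.

\medskip
\noindent{\bf (A)} {\em Divisors} \cite[Chapter 2]{Ful},
\cite[Theorem 2.1.12]{Kr2}. Chow groups satisfy excision. A section $w$
of a line bundle $N$ on a stack $W$ defines an operation
$$w^!:A_*(W)\to A_{*-1}(\{w=0\}).$$
These operations commute with each other, with flat pull-back, and with
push-forward from closed substacks. If $W$ has pure dimension and $w$ is
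not a zero divisor, then $w^![W]=[\{w=0\}]$. If $w=0$, then $w^!$ is the
cap product with $c_1(N)$.

\medskip
\noindent{\bf (B)} {\em Cones} \cite{BF}, \cite[Section 5]{Kr2},
\cite[Sections 2 and 3]{Man}. Let $M\to Y$ be a morphism from a
Deligne-Mumford stack to a smooth Artin stack of pure dimension. The
intrinsic normal cone $\fC_{M/Y}$ is the fiber over $t=0$ of a
deformation space
$$W\to Y\times\mathbb{A}^1,$$
which is flat over $\mathbb{A}^1$ and equals $Y\times\com^*$ over
$t\neq0$. A {\em chart} is an affine scheme $U$, \'etale over $M$,
embedded over $Y$ with ideal $J$ in an affine scheme $V$ smooth over
$Y$. The associated maps
$$\Spec\oh_V[t,J/t]\to W$$
are smooth and cover the special fiber. A perfect obstruction theory
embeds $\fC_{M/Y}$ in a vector bundle stack $\fE$ over $M$. Pull-back
from $M$ to $\fE$ is an isomorphism on Chow groups, and the virtual
class is the class which pulls back to $[\fC_{M/Y}]$.

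\subsection{The 3-fold}\label{three}
A power of $L$ maps $X$ bimeromorphically onto a subvariety of a
projective bundle over $C$. So $X$ is Moishezon, hence an algebraic
space \cite{Ar}, and its spaces of stable maps are Deligne-Mumford
stacks.

Let $\nu$ be the universal curve over $\Mbar_g(X,\gamma)$, and let $f$
be the universal map. For vertical $\gamma$, the map $\pi f$ is constant
on the fibers of $\nu$ and factors through $\nu$ since $\nu_*\oh=\oh$.
Hence, for $\gamma\neq0$, the stack $\Mbar_g(X,\gamma)$ is the disjoint
union over $(m,h)$ of the stacks $\Mbar_g(X,\tau)$. By the usual
compactness of stable maps in a fixed class of a family of K\"ahler
manifolds, $M=\Mbar_g(X,\tau)$ is proper over $C_\tau$. The image lies
in $Z_\tau$, so $M$ is proper. Let
$$N^X_{g,\tau}=\deg\,[\Mbar_g(X,\tau)]^{vir},\qquad
N^X_{g,\gamma}=\sum_{m,h}N^X_{g,(m,h,\gamma)}.$$
For non-torsion $\gamma$, the sum will be seen in Section \ref{proof1}
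to have finitely many nonzero terms.

Let $\fM$ be a finite type open substack of the stack of genus $g$
prestable curves which contains the image of $M$. The obstruction theory
of maps to the fibers of $\pi$ is an embedding
$$\fC=\fC_{M/\fM\times C}\ \subset\ \fE=h^1/h^0(R\nu_*f^*T_\pi).$$
Denote its virtual class by $[M]^\pi$. On a chart, the map from the
normal cone $\Spec\bigoplus J^n/J^{n+1}$ to $\fE$ is linear. It is given
by the obstruction
\begin{equation}\label{obs}
\ob\in H^1\big(\nu^{-1}(U),\,f^*T_\pi\otimes J/J^2\big)
\end{equation}
to extending $f$ over $\Spec\oh_V/J^2$, see \cite{Beh} and
\cite[Sections 4 and 6]{BF}.

We recall the standard comparison of $[M]^\pi$ with the virtual class of
maps to $X$. Let $\mathbb{E}$ be the Hodge bundle and
$\lambda_g=c_g(\mathbb{E})$. The triangle
$$R\nu_*f^*T_\pi\to R\nu_*f^*T_X\to R\nu_*\oh\otimes T_C$$
is compatible with the tangent complexes of $M\to\fM\times C\to\fM$. Its
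last term has cohomology $T_C$ in degree 0 and
$\mathbb{E}^*\otimes T_C$ in degree 1. Thus $h^1/h^0(R\nu_*f^*T_X)$
surjects onto $\mathbb{E}^*\otimes T_C$ with kernel $[\fE/T_C]$, and the
cone $\fC_{M/\fM}=[\fC/T_C]$ lies in the kernel. By the
self-intersection formula,
\begin{equation}\label{hodge}
[M]^{vir}=c_g(\mathbb{E}^*\otimes T_C)\cap[M]^\pi.
\end{equation}

\subsection{Reduced classes}\label{red}
Contraction with the 2-form, followed by
$f^*\Omega_\pi\to\Omega_\nu\to\omega_\nu$, defines a map
$f^*T_\pi\to\omega_\nu\otimes K^*$. Applying $R\nu_*$ and the trace, we
obtain the {\em semiregularity map}
$$\theta:\fE\to K^*.$$
At a point of $M$, the Serre dual of $\theta$ sends $\eta\neq 0$ to
$\eta(\cdot,df)$, which is nonzero because $f$ is not constant. So
$\theta$ is surjective, and its kernel $\fE^{red}$ is a vector bundle
stack.

The same construction applies to a single projective $K3$ surface $S$
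with a nonzero class $\beta\in\mathrm{Pic}(S)$. The cone of
$\Mbar_g(S,\beta)$ over $\fM$ then lies in $\fE^{red}$, as will be
reproven along the way. The reduced class $[\Mbar_g(S,\beta)]^{red}$ of
\cite[Section 2.2]{MP} is the class whose pull-back to $\fE^{red}$ is
the class of this cone. Let
$$R_{g,\beta}=\int_{[\Mbar_g(S,\beta)]^{red}}(-1)^g\lambda_g.$$

If $\beta$ is positive on some K\"ahler class, $R_{g,\beta}$ depends
only on the divisibility $m$ and the square $2h-2$, and is written
$R_{g,m,h}$. This consequence of deformation invariance and the Torelli
theorem \cite[Section 3]{PT} is presupposed by the statement of Theorem
\ref{main}. It plays no role in Theorem \ref{cycle}. For any
$\beta\neq0$, a general K\"ahler class is positive on one of $\pm\beta$,
and then the other is not effective. Hence
\begin{equation}\label{pm}
\{R_{g,\beta},\,R_{g,-\beta}\}=\{R_{g,m,h},\,0\}.
\end{equation}

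\subsection{BPS counts}
Form the series
$$\mathsf{N}_\gamma(u)=\sum_{g\geq0}N^X_{g,\gamma}\,u^{2g-2},\qquad
\mathsf{n}_\gamma(u)=\sum_{g\geq0}n^X_{g,\gamma}
\Big(2\sin\frac u2\Big)^{2g-2}.$$
Define $\mathsf{N}_\tau$ and $\mathsf{R}_{m,h}$ like the first, and
$\mathsf{r}_{m,h}$ like the second. The BPS counts are the unique
solutions of the Gopakumar-Vafa equations
\begin{equation}\label{gv}
\mathsf{N}_\gamma(u)=\sum_{k\gamma'=\gamma}
\frac{\mathsf{n}_{\gamma'}(ku)}{k},\qquad
\mathsf{R}_{m,h}(u)=\sum_{k\mid m}
\frac{\mathsf{r}_{m/k,\,1+(h-1)/k^2}(ku)}{k}.
\end{equation}
Here $k\geq1$ and $\gamma$ is not torsion. Uniqueness follows by
induction on divisibility.

\section{Theorem \ref{cycle}}\label{pf2}

\subsection{Periods and obstructions}
Let $A$ be a local Artin $\com$-algebra with an ideal $I$ satisfying
$I^2=0$. Over $A$, let $\Sigma$ be a prestable curve, and let
$\mathcal{S}$ be a family of $K3$ surfaces with closed fiber $S$ and
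relative 2-form $\eta$. We use the analytic topology, and all
differentials are relative to $A$.

By the Poincar\'e lemma, $\Omega^\bullet_{\mathcal S}$ resolves the
constant sheaf $A$. So $\eta$ has a class $[\eta]\in H^2(S,A)$ and
periods $\int_\beta\eta\in A$. The Poincar\'e lemma is natural in the
base. Hence, if $\mathcal{S}$ is pulled back from $\pi$, the period is
the pull-back of $s(\eta)$.

\begin{Lemma}\label{key}
Let $f:\Sigma\otimes_AA/I\to\mathcal{S}$ be an $A$-morphism of class
$\beta$, and let $\ob(f)\in H^1(f^*T_{\mathcal S}\otimes I)$ be the
obstruction to extending $f$ to $\Sigma$. Then
$$\int_\beta\eta=\big\langle\theta(\ob(f)),\eta\big\rangle\ \in I.$$
\end{Lemma}

We absorb a universal factor $\pm2\pi i$ into the trace. The kernel of
$\theta$ is not affected.

\begin{proof}
Let $D^\bullet=[\oh_\Sigma\xrightarrow{d}\omega_\Sigma]$, in degrees 0
and 1. We first recall how $D^\bullet$ computes integrals. Choose
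disjoint sections $p_a$ in the smooth locus of $\Sigma$, one on each
irreducible component, with local equations $z_a$. Classes in
$H^1(\oh_\Sigma)$ and $H^1(\omega_\Sigma)$ are represented by principal
parts along the $p_a$, and the trace is given by the sum of the
residues. Exact forms have no residues, so the trace descends to
$$\mathbb{H}^2(D^\bullet)=H^1(\omega_\Sigma)/dH^1(\oh_\Sigma).$$
The inclusion of constants $A\to D^\bullet$ gives a composition
\begin{equation}\label{trace}
H^2(\Sigma,A)\to\mathbb{H}^2(D^\bullet)\xrightarrow{\mathrm{tr}}A,
\end{equation}
which is evaluation on the fundamental class. Indeed, the classes
$c_1(\oh(p_a))$ span $H^2(\Sigma,A)$ and map, up to the universal
factor, to the principal parts $dz_a/z_a$.

Since $\mathcal{S}$ is smooth, $f$ has extensions $f_i$ on the members
of an open cover of $\Sigma$. The differences $v_{ij}=f_j^*-f_i^*$ on
functions are derivations with values in $I\oh_\Sigma$. They form a
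cocycle representing $\ob(f)$. Let
$$\iota_{ij}:f^{-1}\Omega^p_{\mathcal S}\to D^{p-1}$$
be contraction with $v_{ij}$ followed by pull-back. As $I^2=0$, the
pull-back may be taken by any local extension of $f$, so $\iota_{ij}$ is
also a cocycle. We have Cartan's formula
$$f_j^*-f_i^*=d\,\iota_{ij}+\iota_{ij}\,d\ :\
f^{-1}\Omega^\bullet_{\mathcal S}\to D^\bullet.$$
On functions, it is the definition of $v_{ij}$. On a 1-form $x\,dy$,
both sides equal $v_{ij}(x)\,df_i^*y+f_i^*x\,dv_{ij}(y)$. On 2-forms,
the target is 0.

Therefore
$$\alpha\mapsto(f_i^*\alpha,\ \iota_{ij}\alpha)$$
is a chain map from $f^{-1}\Omega^\bullet_{\mathcal S}$ to the \v{C}ech
resolution of $D^\bullet$. It is the identity on constants, so it
represents the inclusion $A\to D^\bullet$. It sends $\eta$ to
$(0,\iota_{ij}\eta)$. Applying \eqref{trace} to $f^*[\eta]$, we find
$$\int_\beta\eta=\mathrm{tr}\,[\iota_{ij}\eta].$$
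The right side is $\langle\theta(\ob(f)),\eta\rangle$ by the definition
of $\theta$.
\end{proof}

\subsection{Proof}
We may treat each connected component $Z\subset Z_\tau$ separately. From
now on, $M$ is the open and closed part of $\Mbar_g(X,\tau)$ over $Z$,
and $\sum a_i[z_i]$ represents the part of \eqref{nlc} on $Z$. The fiber
of $M$ over $z_i=(\xi_i,\beta_i)$ is
$$M_i=\Mbar_g(X_{\xi_i},\beta_i).$$

The period is transcendental, so we first choose an algebraic model near
$Z$. If $Z$ is a curve, let $B=Z$ and $s_B=0$. If $Z$ is a point
$(\xi,\beta)$, let $B\subset C$ be a Zariski neighborhood of $\xi$
carrying an algebraic section $s_B$ of $K^*$ which agrees with $s$
modulo $s^2$ at $\xi$ and has no other zero. Either way, $B$ is \'etale
over $C$, the map $M\to C$ lifts to $B$, and
$$s_B\equiv s\ \bmod s^2,\qquad s_B^![B]=\sum a_i[z_i].$$
Let $W$ be the deformation space of $M\to Y=\fM\times B$. Its special
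fiber is $\fC$.

\medskip
\noindent{\bf Step 1.} {\em The section $w=s_B/t$ of $K^*$ is regular on
$W$, and $w|_\fC=\theta|_\fC$.}
\medskip

Take a chart $U\subset V$ on which $K$ is trivial. By \eqref{obs}, the
restriction of $\theta$ to the normal cone is the linear function
$\theta(\ob)\in J/J^2$. For a maximal ideal $\mathfrak{m}\supset J$ and
$n\geq1$, apply Lemma \ref{key} to
$$A=\oh_V/(J^2+\mathfrak{m}^n),\qquad I=JA.$$
Obstruction classes are functorial, so $\theta(\ob)=s$ in $A$. In
particular $s\in I$, so $s^2=0$ and $s=s_B$ in $A$. By Krull's
intersection theorem,
$$s_B=\theta(\ob)\quad\text{in}\ \ \oh_V/J^2.$$
Thus $s_B\in J$, and $w$ lies in $\oh_V[t,J/t]$. The restriction of $w$
to $t=0$ is the class of $s_B$ in $J/J^2$, which is $\theta(\ob)$.

\medskip
\noindent{\bf Step 2.} {\em We have $[M]^\pi=\sum a_i[M_i]^{red}$ in
$A_g(M)$.}
\medskip

Let $W_i$ be the deformation space of $M_i\to\fM\times\{z_i\}$, with
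special fiber $\fC_i=\fC_{M_i/\fM}$. The charts in (B) show that $W_i$
is the closure of $\fM\times\{z_i\}\times\com^*$ in $W$. So $w$ vanishes
on $W_i$. By Step 1, we obtain the inclusion $\fC_i\subset\fE^{red}$
promised in Section \ref{red}.

Where $t\neq0$, the section $w$ is a unit times $s_B$. By excision, the
class
$$w^![W]-\sum a_i[W_i]\ \in A_*(\{w=0\})$$
is supported on $t=0$. It is therefore killed by $t^!$, since $t$ is a
section of the trivial bundle. Exchanging the two divisors,
$$w^![\fC]=w^!\,t^![W]=t^!\,w^![W]=\sum a_i\,t^![W_i]
=\sum a_i[\fC_i].$$
By Step 1, the push-forward of this equality to $\fE^{red}$ reads
\begin{equation}\label{cones}
\theta^![\fC]=\sum a_i[\fC_i]\ \in A_*(\fE^{red}).
\end{equation}
Now $[\fC]\in A_*(\fE)$ is the pull-back of $[M]^\pi$. As $\theta$ is
linear and surjective, $\theta^![\fC]$ is the pull-back of $[M]^\pi$ to
$\fE^{red}$. On the other side, $[\fC_i]$ is the pull-back of
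$[M_i]^{red}$, because the obstruction theory and $\theta$ commute with
restriction to a fiber. Pull-back to $\fE^{red}$ is injective, so Step 2
follows from \eqref{cones}.

\medskip
Finally, $T_C$ is trivial on $M_i$, so $c_g(\mathbb{E}^*\otimes T_C)$
restricts to $(-1)^g\lambda_g$. Theorem \ref{cycle} follows from Step 2
and \eqref{hodge}. \qed

\section{Theorem \ref{main}}\label{pf1}

\subsection{Proof}\label{proof1}
Taking degrees in Theorem \ref{cycle} gives
$$N^X_{g,\tau}=\sum_i a_i\,R_{g,\beta_i}.$$
Let $-\tau=(m,h,-\gamma)$. The map $\beta\mapsto-\beta$ identifies the
Noether-Lefschetz cycles of types $\tau$ and $-\tau$. By \eqref{pm},
\begin{equation}\label{gwnl}
\mathsf{N}_\tau+\mathsf{N}_{-\tau}=\mathsf{R}_{m,h}\cdot NL^\pi_\tau.
\end{equation}

To pass to BPS form, write $k\tau'$ for the type of $k\beta'$ when
$\beta'$ has type $\tau'=(m',h',\gamma')$. For fixed $k\mid m$,
multiplication by $k$ identifies the disjoint union of the $C_{\tau'}$
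satisfying $k\tau'=\tau$ with $C_\tau$, and scales $s$ by $k$. So
$NL^\pi_\tau$ is the sum of the corresponding $NL^\pi_{\tau'}$. By
\eqref{gv} and \eqref{gwnl},
\begin{equation}\label{bps}
\mathsf{N}_\tau(u)+\mathsf{N}_{-\tau}(u)=
\sum_{k\geq1}\ \sum_{k\tau'=\tau}
\frac{\mathsf{r}_{m',h'}(ku)}{k}\cdot NL^\pi_{\tau'}.
\end{equation}

Suppose $\gamma$ is not torsion. Then only finitely many $(m,h)$
contribute. The integer $m$ divides $\gamma$, so is bounded, and $h$ is
bounded above by Lemma \ref{fin}. For the lower bound, we use the
example of \cite[Section 3.3]{MP}. Write $2h-2=m^2(2b-2)$, and suppose
$b<0$. On an elliptic $K3$ surface with section $\mathsf{e}$ and fiber
$\mathsf{f}$, the primitive class $\mathsf{e}+b\mathsf{f}$ has square
$2b-2$. It pairs positively with the nef class $\mathsf{f}$ and
negatively with the nef class $\mathsf{e}+2\mathsf{f}$, so no nonzero
multiple is effective. Hence $\mathsf{R}_{m,h}$ and $\mathsf{r}_{m,h}$
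vanish, and so does $\mathsf{N}_\tau$ by \eqref{pm}.

We may therefore sum \eqref{bps} over $(m,h)$:
$$\mathsf{N}_\gamma(u)+\mathsf{N}_{-\gamma}(u)=
\sum_{k\gamma'=\gamma}\frac1k\sum_{m',h'}
\mathsf{r}_{m',h'}(ku)\cdot NL^\pi_{m',h',\gamma'}.$$
Since the Gopakumar-Vafa equations have a unique solution,
\begin{equation}\label{sym}
n^X_{g,\gamma}+n^X_{g,-\gamma}=
\sum_{m,h}r_{g,m,h}\cdot NL^\pi_{m,h,\gamma}.
\end{equation}

The term $n^X_{g,-\gamma}$ vanishes whenever $-\gamma$ is not effective.
As $L$ is nef on the fibers, this is the case if $\gamma$ has degree
$d>0$, and the first formula of Theorem \ref{main} follows. For fixed
$d>0$, we have $m\mid d$, so the bounds on $(m,h)$ are uniform in
$\gamma$. By Lemma \ref{fin}, only finitely many $\gamma$ contribute.
Summing over them gives the second formula. \qed

\subsection{Torsion classes}\label{tors}
Let $\gamma\neq0$ be torsion. Suppose no curve in a fiber has torsion
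class in $X$, as holds if $X$ is K\"ahler. Then an algebraic class with
torsion image has no effective nonzero multiple, and both sides of
\eqref{sym} are 0. Otherwise, multiple covers can give infinitely many
types with the same image $\gamma$, and $N^X_{g,\gamma}$ need not be a
finite sum. Equations \eqref{gwnl} and \eqref{bps} were proven for all
$\tau$, so the correspondence still holds one type at a time.

\end{document}
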